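\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newenvironment{prf}{\begin{proof}[\normalfont\bfseries Proof:]}{\end{proof}}
\numberwithin{equation}{section}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\gam}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\ep}{\epsilon}
\newcommand{\ph}{\varphi}

\begin{document}

\title{Global similarity solutions of integrable cubic peakon equations and their domains of attraction}
\author{Claude}
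\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The scaling similarity solutions of the modified Camassa-Holm (mCH) equation and of Novikov's equation are known locally, in parametric form, in terms of Painlev\'e III transcendents. For each equation we single out a one-parameter family of global solutions, which join an exponential tail to a square root ramp and are fixed by an explicit connection constant. We then prove that they govern the trailing edge in the initial value problem. For nonnegative initial momentum $m_0$ with $e^{|x|}m_0$ integrable, the rescaled solution has a nonzero $C^1$ limit as $t\to\infty$ if and only if the left tail of the data satisfies a regular variation condition, and the limit always belongs to this family. For Novikov's equation the theorem concerns the global strong solution, and Gaussian data are attracted to a profile given by modified Bessel functions. For the mCH equation it concerns the parametric continuation of the solution through blow-up, and all compactly supported data have the same limit.
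\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Much of the importance of Painlev\'e transcendents in wave theory comes from the fact that similarity solutions can describe the long time behaviour of large classes of other solutions, as happens for the Korteweg-de Vries equation \cite{as}. To use a similarity reduction in this way, one must know which of its solutions are globally defined, and which initial data approach them. Here we address both questions for two integrable equations with peaked solitons (peakons). In terms of the momentum density $m=u-u_{xx}$, these are the modified Camassa-Holm (mCH) equation
\beq\label{mch}
m_t+\big((u^2-u_x^2)m\big)_x=0
\eeq
(see \cite{qiao,gloq}), and Novikov's equation \cite{novikov,hw}
\beq\label{vn}
m_t+u^2m_x+3uu_xm=0.
\eeq
In order to treat them together, we set $k=2$ for (\ref{mch}) and $k=3$ for (\ref{vn}).

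Both equations admit the reduction $u=t^{-1/2}U(z)$, $z=x+\al\log t$. With $M=U-U_{zz}$, wherever $M>0$ the reduced equation can be written as
\beq\label{red}
\frac{\rd}{\rd z}\Big(kM^{2/k}(F+\al)\Big)=M^{2/k},\qquad
F=\begin{cases}U^2-U_z^2,&k=2,\\ U^2,&k=3.\end{cases}
\eeq
Barnes, Hone, Senthilvelan and Stalin \cite{bhss} solved (\ref{red}) parametrically, by relating it to the equation
\beq\label{p3}
\frac{\rd}{\rd Z}\left(Z\frac{\rd}{\rd Z}\log P\right)=kP^{k-1}+\frac{a}{P}-\frac{Z}{P^2}.
\eeq
For $k=2,3$ this is equivalent to a case of Painlev\'e III, which had already arisen from the Camassa-Holm and Degasperis-Procesi equations, respectively \cite{hach,bh}. The formulae in \cite{bhss} are local. Asymptotics are given there only for two algebraic examples, one of which has a cusp while the other is unbounded in both directions, and the initial value problem is not considered.

The long time results that we know of concern other regimes. On a nonzero background, Riemann-Hilbert analysis gives Painlev\'e asymptotics in narrow transition zones, both for Novikov's equation \cite{wzf} and for the mCH equation \cite{tt}. On a zero background, Palacios proved the asymptotic stability of trains of Novikov peakons \cite{pal}. For the Camassa-Holm equation, Eckhardt and Teschl established resolution into peakons \cite{et}, and Chang, Eckhardt and Kostenko followed the individual peaks of infinite-peakon solutions \cite{cek}. We look instead at the rear of the wave, where $u$ is of order $t^{-1/2}$, and show that this is where the solutions of (\ref{red}) appear.

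Several of our tools have earlier sources. The spectral problems are versions of those used for multipeakons in \cite{cs,hls}, where the Weyl function also evolves linearly. The monotonicity in time of the coefficient of an exponential tail was observed for the Camassa-Holm equation in \cite{hmpz}. The link between regular variation of a Krein string and that of its Weyl function is due to Kasahara \cite{kas}, and our model for a classification of scaling limits by regular variation is the work of Menon and Pego on coagulation equations \cite{mp}. Connection formulae and pole-free solutions for (\ref{p3}) with $k=2$ have been studied by isomonodromy methods \cite{kv,xdz}. We do not use those results, and we claim no novelty for the asymptotics of the Painlev\'e functions in themselves.

\subsection{Outline of the paper}

In the next section we write (\ref{mch}) and (\ref{vn}) in a common Lagrangian form, in which the rear of the wave is influenced by the front only through the amplitude $A(t)$ of the left tail. We show that the Laplace transform of $A$ is the Weyl function of the initial data (Proposition \ref{laplace}).

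Section 3 is devoted to the global similarity solutions $U_\al$, which we construct for $0\le\al<\frac12$ when $k=2$, and for $|\al|<\frac12$ when $k=3$. Each one is a separatrix, picked out by a constant given in terms of gamma functions (Theorem \ref{sep}). It corresponds to a pair of positive pole-free solutions of (\ref{p3}), and satisfies $U_\al^2\sim z/(k+1)$ as $z\to\infty$ (Theorem \ref{prof}).

The main result is Theorem \ref{main} in Section 4. It gives a necessary and sufficient condition on the initial data for $t^{1/2}u(z+x(t),t)$ to converge for some choice of centre $x(t)$, and shows that the $U_\al$ are the only possible nonzero $C^1$ limits, up to translation. We apply it to exponential tails, Gaussian tails and compact supports, and give data with no limit. We end with some conclusions.

\section{Lagrangian form and the tail amplitude}

Throughout the paper we put $c=(k-1)/2$, and assume that the initial momentum satisfies
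\beq\label{H}
m_0\in H^1(\R),\qquad m_0\ge0,\qquad 0<\int_\R e^{|x|}m_0\,\rd x<\infty.
\eeq
Then Novikov's equation has a unique global strong solution, continuous in $t$ with values in $H^3$ \cite{wy}. The mCH equation has one on a maximal time interval, which can be finite \cite{gloq}. Along the characteristics $y(x,t)$, which have velocity $u^2-u_x^2$ or $u^2$ respectively, $m(y,t)y_x^{k/2}$ is constant. Hence $m$ stays nonnegative, and $e^{|x|}m$ stays integrable.

\subsection{Evolution of strings}

Since $u=\frac12e^{-|x|}*m$, the quantities
\[
N=e^x(u-u_x)=\int_{-\infty}^xe^ym\,\rd y,\qquad
w=\begin{cases}e^{-x}(u+u_x),&k=2,\\ e^{-x}u,&k=3\end{cases}
\]
are monotone in $x$, with $w$ decreasing to zero from the value $A(t)=\frac1{k-1}\int_\R e^{-y}m\,\rd y$. We call $A$ the tail amplitude, because $u\sim cA(t)e^x$ as $x\to-\infty$. Setting $\ell=A-w$, we have
\beq\label{dl}
\rd N=e^xm\,\rd x,\qquad
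\rd\ell=\begin{cases}e^{-x}m\,\rd x,&k=2,\\ e^{-2x}N\,\rd x,&k=3.\end{cases}
\eeq
By a \emph{string} we mean a continuous nondecreasing function, on an interval with left endpoint $0$, which vanishes precisely at $0$. By (\ref{dl}), $N=\cN(\ell,t)$ for a string $\cN(\cdot,t)$ on $[0,A(t)]$, which for $k=2$ is convex, with slope $e^{2x}$. The solution is recovered from
\beq\label{rec}
\begin{aligned}
k=2:&\quad e^{-x}u=\tfrac12\min_\ell\big(A-\ell+e^{-2x}\cN(\ell)\big),\\
k=3:&\quad e^{-x}u=A-\ell,\quad\text{where}\quad e^{-2x}=2\int_\ell^A\frac{\rd\ell'}{\cN(\ell')},
\end{aligned}
\eeq
taking $\ell=0$ in the second line if $e^{-2x}$ exceeds the range of the right-hand side.

Along the characteristics, the element $\rd N=e^ym\,\rd y$ grows at the logarithmic rate $wN$, which equals $u^2-u_x^2$ for $k=2$ and $u(u-u_x)$ for $k=3$. For $k=2$ the element $\rd\ell$ decays at the rate $wN$, while for $k=3$ the element $\rd\ell/N=e^{-2y}\rd y$ decays at the rate $2wN$. Thus, if we label the characteristics by the initial value $\xi$ of $\ell$, and write $n=\cN(\cdot,0)$ and $A_0=A(0)$, then
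\beq\label{lag}
N=\int_0^\xi e^\ph\,\rd n,\qquad
\ell=\int_0^\xi\Big(\frac Nn\Big)^{k-2}e^{-(k-1)\ph}\,\rd\xi',\qquad
\ph=\int_{t_0}^t(A-\ell)N\,\rd t',
\eeq
with $t_0=0$, and the system is closed by
\beq\label{close}
A(t)=\ell(A_0,t).
\eeq
The system keeps its form if we relabel at any other time $t_0$, using $\ell(\xi,t_0)$ as the label and $\cN(\cdot,t_0)$ as $n$. A dot will denote $\partial/\partial t$ at fixed $\xi$.

\begin{lem}\label{glob}
For any string $n$ on $[0,A_0]$, the system (\ref{lag}), (\ref{close}) has a unique continuous solution for $t\ge0$. For $0<\xi<A_0$, the quantity $we^\ph/N$ is nonincreasing in $t$. Moreover,
\beq\label{low}
n(\xi)\int_0^TA\,\rd t\le1\implies A(T)\ge e^{-4}\xi.
\eeq
\end{lem}
\begin{prf}
The system is an ODE $\dot\ph=wN$ in $C[0,A_0]$, whose right-hand side is Lipschitz on bounded sets. With $I=\int_0^\xi N^2\,\rd\ell$, integration by parts gives
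\[
\dot N=\int_0^\xi wN\,\rd N=\tfrac12wN^2+\tfrac12I,
\]
and $\rd\ell$ has logarithmic time derivative $(k-2)\dot N/N-(k-1)wN$. So $E=\int_0^{A_0}N\,\rd\ell$ satisfies $\dot E=c\int_0^{A_0}(I-wN^2)\,\rd\ell=0$, by Fubini's theorem. As $N$ is monotone in $\xi$, we have $0\le wN\le E$, so the solution is global.

For $k=2$ we have $\dot w=-\int_\xi^{A_0}wN\,\rd\ell$. For $k=3$ we have $\dot w=\int_\xi^{A_0}\big(\frac{I}{2N}-\frac32wN\big)\rd\ell$, and we use the inequality $(I/N)(\xi')\le(I/N)(\xi)+\int_\xi^{\xi'}N\,\rd\ell$ for $\xi'>\xi$, together with Fubini's theorem. In both cases,
\[
\dot w\le\frac{wI}{2N}-\int_\xi^{A_0}wN\,\rd\ell\le\frac{wI}{2N}-\frac12w^2N=w\Big(\frac{\dot N}{N}-\dot\ph\Big),
\]
which is the second assertion. Finally, $\dot N\le\frac12AN^2$, so the hypothesis in (\ref{low}) gives $N\le2n(\xi)$ and $0\le\ph\le2$ on $[0,\xi]\times[0,T]$. Hence $A(T)\ge\ell(\xi,T)\ge e^{-4}\xi$.
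\end{prf}

By uniqueness, (\ref{rec}) reproduces the strong solution for as long as it exists, and so for all time when $k=3$. When $k=2$ the string may lose its convexity. The formulae $e^{2x}=\cN_\ell$, $u=\frac12(e^xw+e^{-x}N)$ then continue the solution in multivalued parametric form. \emph{For the mCH equation we define $u$ for all $t\ge0$ by (\ref{rec})}, which selects the lowest branch. We do not claim that this is a weak solution after blow-up, but we shall see that the folds eventually stay out of the region of interest (Remark \ref{fold}).

For any $T,\ep>0$, another solution is obtained by setting
\beq\label{scale}
(\ph^T,N^T,\ell^T)(\xi,t)=(\ph,\,T\ep N,\,\ell/\ep)(\ep\xi,Tt),\qquad A^T(t)=A(Tt)/\ep,
\eeq
and the corresponding velocity field is $u^T(z,t)=T^{1/2}u\big(z-\log(T^{1/2}\ep),Tt\big)$.

If $A(t)$ is prescribed and (\ref{close}) is dropped, then (\ref{lag}) is a Goursat problem of Volterra type, which can be solved in either direction of time. To compare solutions, we use the following elementary fact about strings $n_j\to n$ converging uniformly on $[0,K]$. The integrals $\int_0^\xi\psi\,\rd n_j$ converge uniformly for $\xi\in[0,K]$ and $\psi$ in a compact subset of $C[0,K]$. Consequently the averages $n_j(\xi)^{-1}\int_0^\xi\psi\,\rd n_j$, which are bounded, converge for each $\xi>0$, uniformly in $\psi$.

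\begin{lem}\label{stab}
Consider (\ref{lag}) on $[0,K]\times[0,1]$, with $t_0=0$ or $1$, a string $n$, and a prescribed $A\in L^1(0,1)$.
\begin{itemize}
\item[(a)] A continuous solution exists if $K$ is small enough.
\item[(b)] Suppose that continuous solutions exist for the data $(n,A)$ and $(n_j,A_j)$, where $n_j\to n$ uniformly and $A_j\to A$ in $L^1$. Then $(\ph_j,N_j,\ell_j)\to(\ph,N,\ell)$ uniformly.
\end{itemize}
\end{lem}
\begin{prf}
On the unit ball of continuous functions $\ph$, the map defined by (\ref{lag}) has size and Lipschitz constant $O\big(n(K)(K+\|A\|_{L^1})\big)$, which gives (a). For (b), let $\delta_j(t)=\sup_\xi|\ph_j-\ph|$. As long as $\delta_j\le1$, the fact above and dominated convergence give $|N_j-N|+|\ell_j-\ell|\le C_1\delta_j+o(1)$, uniformly, with $C_1$ independent of $j$. Hence
\[
\delta_j(t)\le C_2\left|\int_{t_0}^t(1+|A|)\,\delta_j\,\rd t'\right|+o(1).
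\]
By Gronwall's inequality and continuity in $t$, it follows that $\delta_j\to0$ uniformly on $[0,1]$.
\end{prf}

\subsection{The Weyl function}

Given a string $\cN$ on $[0,A]$ and $\la>0$, we consider the linear problem
\beq\label{spec}
\rd f=-c\la g\,\rd\cN,\qquad \rd g=-\frac h\cN\,\rd\ell,\qquad f(0)=1,\qquad
h=\begin{cases}\cN f,&k=2,\\ \int_0^\ell f\,\rd\cN,&k=3.\end{cases}
\eeq
This is a Krein string for $k=2$, and a dual cubic string for $k=3$. It is equivalent to $g=g(0)-\ell+\la\cT g$, where
\[
\cT g(\ell)=c\int_0^\ell\mathcal H\Big[\int_0^{\,\cdot}g\,\rd\cN\Big](\ell')\,\rd\ell'.
\]
Here $\mathcal H$ is the identity for $k=2$, while $\mathcal H\psi(\ell)=\cN(\ell)^{-1}\int_0^\ell\psi\,\rd\cN$ for $k=3$. The operator $\cT$ preserves positivity, and $|\cT g(\ell)|\le\cN(\ell)\int_0^\ell\sup_{[0,\ell']}|g|\,\rd\ell'$. Therefore $g=g(0)C-S$, with the convergent series
\[
C=\sum_{j\ge0}\la^j\cT^j1\ge1,\qquad S=\sum_{j\ge0}\la^j\cT^j\ell,\qquad 0\le S\le AC.
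\]
The Weyl function $W(\la)=S(A)/C(A)$ is the value of $g(0)$ for which $g(A)=0$. It satisfies $0\le W\le A$, and $W\to A$ as $\la\to0$.

From (\ref{spec}) we find $\rd(f^2+2c\la gh)\le-2c\la\cN(g')^2\rd\ell$. Indeed, there is equality for $k=3$, while for $k=2$ the term omitted on the right is $-\frac12\la^2\cN g^2\rd\cN$. Integrating over $[0,A]$ with $g(0)=W$ yields the bound
\beq\label{energy}
\la\int_0^A\cN\,(WC'-S')^2\,\rd\ell\le1.
\eeq

\begin{propn}\label{laplace}
For any solution in Lemma \ref{glob}, $A(t)$ is nonincreasing, and the Weyl function of $\cN(\cdot,t)$ is
\beq\label{LT}
W(\la,t)=\int_0^\infty e^{-s}A(t+\la s)\,\rd s.
\eeq
\end{propn}
\begin{prf}
Let $\omega$ solve $\la\dot\omega=\omega-A$ with $\omega(0)=W(\la,0)$. Let $f,g,h$ solve (\ref{spec}) at time $t$ with $g(0)=\omega(t)$, and regard them as functions of $(\xi,t)$. Differentiating (\ref{spec}) in time gives $\rd\dot f=-c\la(\dot g+wNg)\,\rd N$, together with
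\[
\begin{aligned}
k=2:&\quad \rd\dot g=-(\dot f-wNf)\,\rd\ell,\\
k=3:&\quad \rd\dot g=-(\dot h-2wNh)\,\rd\ell/N,\qquad \rd\dot h=(\dot f+wNf)\,\rd N.
\end{aligned}
\]
Now define
\[
\hat f=c(wh-Ng),\qquad \hat g=\la^{-1}(g-wf)-cwNg,\qquad \hat h=\la^{-1}(h-Nf)+wNh-N^2g,
\]
the last being needed only for $k=3$. Using (\ref{spec}) and $\rd w=-\rd\ell$, for $k=2$ we obtain
\[
\rd\hat f=\tfrac12\big(wf-g-\tfrac12\la wNg\big)\rd N,\qquad \rd\hat g=\tfrac12N(g+wf)\,\rd\ell,
\]
and for $k=3$ we obtain
\[
\rd\hat f=(wf-g)\,\rd N,\qquad \rd\hat g=(2wNh-\hat h)\,\rd\ell/N,\qquad \rd\hat h=(\hat f+wNf)\,\rd N.
\]
So the hatted quantities satisfy the same equations as the dotted ones, and they have the same values at $\xi=0$. By uniqueness for Volterra equations they coincide.

At $\xi=A_0$ we have $w=0$, so $\dot g=g/\la$ there, and $g$ remains zero. Thus $\omega=W$, and $\la\dot W=W-A\le0$. Letting $\la\to0$ shows that $A$ is nonincreasing. Since $W$ is bounded, it must be the solution (\ref{LT}) of this linear equation.
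\end{prf}

For $\gam>0$ we now introduce the constants
\beq\label{Astar}
\begin{gathered}
\be=\frac1{1+\gam},\qquad \al=\frac12-\be,\qquad \varrho=c\be(1-\be)^{k-1},\\
A_*=\varrho^{-\be}\,\frac{\Gamma(1+\be)}{\Gamma(1-\be)^2}\left(\frac{\Gamma(2-\be)}{\Gamma(2-2\be)}\right)^{k-2}.
\end{gathered}
\eeq
For $k=2$ the following lemma belongs to the classical theory of Krein strings (cf.\ \cite{kas}), but we give a proof that covers both cases.

\begin{lem}\label{cont}
Let $\cN_j$ be strings on $[0,A_j]$ with Weyl functions $W_j$. Suppose that $A_j\to L\in(0,\infty]$, and that $\cN_j$ converges locally uniformly to a string $\cN$ on $[0,L)$.
\begin{itemize}
\item[(a)] If $L<\infty$, then $W_j(\la)$ converges for every $\la>0$.
\item[(b)] If $L=\infty$ and $\cN=\ell^\gam$, then $W_j(\la)\to\Gamma(1-\be)A_*\la^{-\be}$.
\end{itemize}
\end{lem}
\begin{prf}
By the fact stated before Lemma \ref{stab}, applied term by term, $C_j\to C$ and $S_j\to S$ locally uniformly, and their derivatives converge pointwise and locally boundedly. From (\ref{energy}) and the Cauchy-Schwarz inequality on $[\ell,A_j]$,
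\[
\Big|W_j-\frac{S_j(\ell)}{C_j(\ell)}\Big|\le|W_jC_j(\ell)-S_j(\ell)|\le\left(\frac{A_j-\ell}{\la\cN_j(\ell)}\right)^{1/2}.
\]
Letting $j\to\infty$ and then $\ell\to L$ proves (a).

In case (b), (\ref{energy}) shows that $W_j$ is bounded, and that any limit point $W$ satisfies $\int_0^\infty\ell^\gam(WC'-S')^2\rd\ell<\infty$. Since $C'$ is positive and increasing, $W$ equals $\lim_{\ell\to\infty}S'/C'$, provided that this limit exists. Put
\[
Y=\la\varrho\,\ell^{1/\be},\qquad D(p)=\Gamma(p+1)\,\Gamma(p+1-\be)\,\Gamma(p+2-2\be)^{k-2}.
\]
Direct integration shows that $\la\cT$ maps $Y^p/D(p)$ to $Y^{p+1}/D(p+1)$ for each $p\ge0$. Hence, with $\theta(p)=pY^p/D(p)$,
\[
\frac{S'}{C'}=(\la\varrho)^{-\be}\,\frac{D(\be)}{D(0)}\,\frac{\sum_{j\ge0}\theta(j+\be)}{\sum_{j\ge0}\theta(j)}.
\]
The function $\theta$ is log-concave, so each sum differs from $\int_0^\infty\theta\,\rd p$ by at most $\max\theta$. As $Y\to\infty$ the position of the maximum tends to infinity, while $(\log\theta)''=O(1/p)$, so the maximum is negligible compared with the integral. Thus the ratio of the sums tends to $1$, which gives (b).
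\end{prf}

\section{Global scaling similarity solutions}

In this section we construct the similarity solutions in Lagrangian variables, and then return to the variable $z$ to identify them with Painlev\'e transcendents.

\subsection{The separatrix}

The Goursat problem (\ref{lag}) with $t_0=0$, $n=\xi^\gam$ and $A=bt^{-\be}$ has the solution
\beq\label{ss}
\ph=\bar\ph(\ze),\qquad N=t^{\be-1}\bar N(\ze),\qquad w=t^{-\be}\bar w(\ze),\qquad \ze=\xi t^\be,
\eeq
provided that $\bar\ph(0)=\bar N(0)=0$, $\bar w(0)=b$ and
\beq\label{ode}
\be\ze\bar\ph'=\bar w\bar N,\qquad \bar N'=\gam\ze^{\gam-1}e^{\bar\ph},\qquad
\bar w'=-\big(\ze^{-\gam}\bar Ne^{-\bar\ph}\big)^{k-2}e^{-\bar\ph}.
\eeq
Since $\bar N=O(\ze^\gam)$, the integrated form of (\ref{ode}) is a contraction for $\bar\ph$ near $\ze=0$. So there is a unique solution on a maximal interval $[0,\ze_*)$. It is analytic for $\ze>0$, and $\bar\ph$ is unbounded if $\ze_*<\infty$.

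A string $n$ is \emph{regularly varying} with index $\gam$ if $n(\ep\xi)/n(\ep)\to\xi^\gam$ as $\ep\to0$, for every $\xi>0$. For large $T$ we define a length scale $\xi_T$ by
\beq\label{xiT}
T\,\xi_T\,n(\xi_T)=1.
\eeq

\begin{lem}\label{conv}
Let $n$ be regularly varying with index $\gam>0$, and rescale the solution in Lemma \ref{glob} by (\ref{scale}) with $\ep=\xi_T$. As $T\to\infty$, we have $A^T(t)\to A_*t^{-\be}$ for each $t>0$ and in $L^1(0,1)$. Moreover $(\ph^T,N^T,\ell^T)$ converges to the solution (\ref{ss}) with $b=A_*$, uniformly on $[0,K]\times[0,1]$ for each $K<\ze_*$.
\end{lem}
\begin{prf}
The rescaled initial strings $n^T=n(\xi_T\xi)/n(\xi_T)$ are monotone, so they converge to $\xi^\gam$ locally uniformly. By Lemma \ref{cont}(b) and (\ref{LT}), the Laplace transform of $A^T$ converges to that of $A_*t^{-\be}$. The continuity theorem \cite[XIII.1]{feller} then gives convergence of the primitives $\int_0^tA^T$. These are concave, so their derivatives converge, and Scheff\'e's lemma gives convergence in $L^1(0,1)$. The rest follows from Lemma \ref{stab}(b).
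\end{prf}

This allows us to transfer the inequalities in Lemma \ref{glob} to the solution of (\ref{ode}).

\begin{thm}\label{sep}
For each $\gam>0$, the solution of (\ref{ode}) exists on $[0,\infty)$ with $\bar w>0$ if and only if $b$ is equal to the constant $A_*$ in (\ref{Astar}). In that case $\bar w\to0$ and $\bar N\to\infty$ as $\ze\to\infty$.
\end{thm}
\begin{prf}
Take $b=A_*$, and apply Lemma \ref{conv} to the string $n=\xi^\gam$ on $[0,1]$. In the limit we obtain $\bar w\ge0$ on $[0,\ze_*)$, and hence $\bar w>0$, as it is strictly decreasing. We also find that $t^{1-2\be}G(\xi t^\be)$ is nonincreasing for $0<t\le1$, where $G=\bar we^{\bar\ph}/\bar N$. In particular,
\beq\label{G}
G(\ze)\le2^{1-\gam}G(\ze/2),\qquad 0<\ze<\ze_*.
\eeq
Since $\bar\ph$ is increasing, we have $\ze^\gam\le\bar N\le\ze^\gam e^{\bar\ph}$ and $-\bar w'\le e^{-\bar\ph}$.

Suppose that $\ze_*<\infty$, and let $w_*$ be the limit of $\bar w$ there. If $w_*=0$, then $\bar w\le(\ze_*-\ze)e^{-\bar\ph}$, so $\bar w\bar N\le\ze_*^{1+\gam}$. If $w_*>0$, then (\ref{G}) shows that $\bar N'/\bar N$ is bounded near $\ze_*$, and hence so is $\bar w\bar N$. In either case $\bar\ph$ is bounded, which is a contradiction.

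Next, consider any global solution with $\bar w>0$, and suppose that $\bar w\ge w_*>0$. With $\tau=\log\ze$ we have $\bar N_{\tau\tau}=(\gam+\bar w\bar N/\be)\bar N_\tau$, which implies $\bar N_\tau\ge w_*\bar N^2/(2\be)$. This forces blow-up, so in fact $\bar w\to0$. Also $\bar N\ge\ze^\gam\to\infty$.

Finally, suppose that there are two such solutions, with $b_1<b_2$. Then $\bar\ph_2-\bar\ph_1$ increases near $\ze=0$. On any initial interval where it increases, we have $\bar N_2\ge\bar N_1$ and $\bar N_2e^{-\bar\ph_2}\le\bar N_1e^{-\bar\ph_1}$, so that $\bar w_2'\ge\bar w_1'$ and $\bar w_2-\bar w_1\ge b_2-b_1$. This keeps $\bar\ph_2'-\bar\ph_1'$ strictly positive up to the endpoint, so the interval is the whole half-line. But then $\bar w_1$ and $\bar w_2$ cannot both tend to zero.
\end{prf}

\subsection{Parametric form and Painlev\'e III}

From now on $b=A_*$, and for $k=2$ we assume that $\gam\ge1$. As a function of $\bar\ell=A_*-\bar w$, the quantity $\bar N$ defines an unbounded string $\bar\cN$ on $[0,A_*)$. We denote by $U_\al(z)$ the function obtained from it by (\ref{rec}), with $z$ in place of $x$. Explicitly,
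\beq\label{param}
\begin{aligned}
k=2:&\quad U_\al=\tfrac12\big(e^z\bar w+e^{-z}\bar N\big),&& e^{2z}=\gam\ze^{\gam-1}e^{2\bar\ph},\\
k=3:&\quad U_\al=e^z\bar w,&& e^{-2z}=2\int_\ze^\infty s^{-\gam}e^{-2\bar\ph(s)}\,\rd s.
\end{aligned}
\eeq
As $\ze$ runs over $(0,\infty)$, $z$ increases from a value $z_0$ to $+\infty$, with $z_\ze>0$. (For $k=2$ the slope $e^{2z}$ is unbounded because $\bar\cN$ is.) The value $z_0$ is finite when $k=2$, $\gam=1$ or $k=3$, $\gam<1$, and in those cases $U_\al=cA_*e^z$ for $z\le z_0$. Otherwise $z_0=-\infty$.

\begin{thm}\label{prof}
Let $0\le\al<\frac12$ if $k=2$, or $|\al|<\frac12$ if $k=3$. The function $U=U_\al$ is positive and $C^1$ on $\R$. For $z>z_0$ it is an analytic solution of (\ref{red}) with $M>0$. In terms of
\[
Z=k\be\gam^{1-1/k}\ze^{1/(k\be)},
\]
the functions $P_\pm=M^{(2-k)/3}(U\pm U_z)$ are positive solutions of (\ref{p3}) on the whole interval $0<Z<\infty$, with $a=k(\al\mp\frac12)$. Furthermore,
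\[
U\sim cA_*e^z\quad(z\to-\infty),\qquad U\sim\sqrt{\frac z{k+1}}\quad(z\to\infty).
\]
\end{thm}
\begin{prf}
Differentiating (\ref{param}) gives $\bar N=e^z(U-U_z)$, so $U$ is $C^1$, the relations (\ref{dl}) hold, and $M>0$ for $z>z_0$. The behaviour at $-\infty$ follows from $\bar w(0)=A_*$. We claim that
\beq\label{vel}
\be\ze z_\ze=F+\al.
\eeq
For $k=2$ this is immediate from (\ref{param}) and (\ref{ode}), since $F=\bar w\bar N$. For $k=3$, with $r=e^{-2z}$, the claim is that $\be\ze r_\ze+2\al r+2\bar w^2=0$. The left-hand side is constant, by (\ref{ode}) and $\bar w'=\frac12\bar Nr_\ze$. The constant is zero, because $r$ and $\bar w$ tend to zero and $r_\ze$ is integrable at infinity.

By (\ref{dl}), $M^{2/k}\rd z$ is equal to $(\rd\bar N\,\rd\bar\ell)^{1/2}$ for $k=2$, and to $(\rd\bar N)^{2/3}(\rd\bar\ell/\bar N)^{1/3}$ for $k=3$. In both cases (\ref{ode}) shows that this is $\rd Z$. As $Z=k\be\ze Z_\ze$, from (\ref{vel}) we get
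\beq\label{Zrel}
Z=kM^{2/k}(F+\al),\qquad Z_z=M^{2/k},
\eeq
and (\ref{red}) follows.

Clearly $P_->0$, and $P_+>0$ for $k=2$. For $k=3$ we have $U+U_z=e^z(2\bar w-r\bar N)$, which is positive by (\ref{rec}) and the monotonicity of $\bar\cN$. Now we use $(U\pm U_z)_z=\pm(U\pm U_z-M)$ along with (\ref{Zrel}). For $k=2$ this gives
\[
\pm Z(\log P_\pm)_Z=2P_+P_-+2\al-\frac Z{P_\pm},\qquad (P_+P_-)_Z=P_+-P_-.
\]
For $k=3$, with $R=M^{1/3}U$ and $(U^2+\al)M_z=(\frac12-3UU_z)M$, it gives
\[
\pm Z(\log P_\pm)_Z=3RP_\pm+3\al\mp\frac12-\frac Z{P_\pm},\qquad (RP_\pm)_Z=\pm(P_\pm^2-R).
\]
In each case, differentiating the first relation produces (\ref{p3}) with the stated value of $a$.

To find the behaviour at $+\infty$, set $P_\pm=(Z/k)^{1/(k+1)}e^y$, $\tau=\log Z$ and $\Theta=(Z/k)^{k/(k+1)}$, so that (\ref{p3}) becomes
\[
y_{\tau\tau}=k^2\Theta^2\big(e^{(k-1)y}-e^{-2y}\big)+ak\Theta e^{-y}.
\]
Given $\delta>0$, for large $\tau$ we have $|y|_{\tau\tau}\ge e^{|y|}$ wherever $|y|\ge\delta$. At any such point $|y|_\tau<0$, since otherwise $y$ would blow up at finite $\tau$. Moreover $|y|$ cannot stay above $\delta$, as its derivative would then become positive. Hence $y\to0$, and $P_\pm\sim(Z/k)^{1/(k+1)}$.

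Substituting $U=\frac12M^{(k-2)/3}(P_++P_-)$, and $F=P_+P_-$ if $k=2$, into (\ref{Zrel}) now shows that $M^{2/k}\sim(Z/k)^{1/(k+1)}$ and $U^2\sim\Theta$. Finally, $z=\int M^{-2/k}\rd Z\sim(k+1)\Theta$.
\end{prf}

\begin{exa}\label{bessel}
For Novikov's equation with $\al=0$, that is $\gam=1$, the system (\ref{ode}) is solved by modified Bessel functions:
\[
\ze=\frac{\eta^2}{4\sqrt2},\qquad e^{\bar\ph}=I_0(\eta),\qquad \bar N=\frac{\eta I_1(\eta)}{2\sqrt2},\qquad \bar w=\frac1{\sqrt2\,I_0(\eta)}.
\]
This solution is global with $\bar w>0$, which confirms the value $A_*=1/\sqrt2$ given by (\ref{Astar}). From (\ref{param}) and the Wronskian of $I_0$ and $K_0$ we find
\beq\label{U0}
U_0=\frac1{\sqrt{8I_0(\eta)K_0(\eta)}},\qquad z=\frac12\log\frac{I_0(\eta)}{4K_0(\eta)},\qquad 0<\eta<\infty.
\eeq
This is one of the separable solutions expressed by quadratures in \cite{bhss}.
\end{exa}

\section{Domains of attraction}

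We measure convergence in the norm
\[
\|v\|=\sup_{z\in\R}e^{-z}|v(z)|,
\]
which controls the whole of the left tail, but discounts the waves far ahead of it.

\subsection{Classification of scaling limits}

To begin with, we relate this norm to the convergence of strings.

\begin{lem}\label{transfer}
Let $u_j$ be given by (\ref{rec}) in terms of strings $\cN_j$ on $[0,A_j]$.
\begin{itemize}
\item[(a)] If $A_j\to A_*$ and $\cN_j\to\bar\cN$ locally uniformly on $[0,A_*)$, then $\|u_j-U_\al\|\to0$.
\item[(b)] If $\|u_j-U\|\to0$ for some nonzero $U\in C^1(\R)$, then $A_j\to L\in(0,\infty)$, and $\cN_j$ converges locally uniformly to a string on $[0,L)$.
\end{itemize}
\end{lem}
\begin{prf}
As a function of $r=e^{-2z}$, the quantity $\Psi_j=e^{-z}u_j$ is concave and nondecreasing, with $\Psi_j(0+)=0$ and $\Psi_j(\infty)=cA_j$.

In case (a), $\Psi_j$ converges pointwise. For $k=2$ this is because $\bar\cN$ is unbounded, so the minimum in (\ref{rec}) is attained in a fixed compact subset of $[0,A_*)$. For $k=3$ it is because the integral over $[\ell,A_j]$ is at most $(A_j-\ell)/\cN_j(\ell)$, so the integrals in (\ref{rec}) converge for $0<\ell<A_*$. The functions are monotone, the limit is continuous and the end values converge, so the convergence is uniform.

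In case (b), $\Psi_j$ converges uniformly to a concave $C^1$ function $\Psi$, so $A_j\to L=\Psi(\infty)/c\in(0,\infty)$. For each $r$, (\ref{rec}) selects a point $(\ell_j,N_j)$ on the graph of $\cN_j$ such that $N_j/2$ is a supergradient of $\Psi_j$ at $r$. Moreover $A_j-\ell_j$ equals $2\Psi_j-rN_j$ for $k=2$, and $\Psi_j$ for $k=3$. Supergradients converge to $\Psi'$, so these points converge to a point $(\ell(r),N(r))$ that depends continuously and monotonically on $r$. It tends to $(0,0)$ as $r\to\infty$, and $\ell(r)\to L$ as $r\to0$. Since $\rd\ell=r\,\rd N$ for $k=2$, and $\rd\ell=-\frac12N\,\rd r$ for $k=3$, the limiting curve is the graph of a string over $[0,L)$. The $\cN_j$ are monotone, so they converge to this string locally uniformly.
\end{prf}

We need two standard results on regular variation \cite[\S1.4, \S1.5]{bgt}, for a positive, locally bounded measurable function $A$. The characterization theorem says that if $A(Tt)/A(T)$ has a finite positive limit as $T\to\infty$ for all $t$ in a set of positive measure, then there is a $\be$ such that it tends to $t^{-\be}$ for all $t>0$. In that case $A(T)=T^{-\be+o(1)}$, and if $\be<1$ then Karamata's theorem gives $\int_0^TA\sim TA(T)/(1-\be)$.

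\begin{thm}\label{main}
Let $m_0$ satisfy (\ref{H}), and let $n$ be its string. Let $u$ be the global solution of Novikov's equation, or the solution of the mCH equation continued by (\ref{rec}). Then the following are equivalent.
\begin{itemize}
\item[(i)] The string $n$ is regularly varying, with some index $\gam\in(0,\infty)$.
\item[(ii)] There are a function $x(t)$ and a nonzero $U\in C^1(\R)$ such that
\[
\lim_{t\to\infty}\ \sup_{z\in\R}\ e^{-z}\big|t^{1/2}u(z+x(t),t)-U(z)\big|=0.
\]
\end{itemize}
When these hold, $U$ is a translate of the profile $U_\al$ in Theorem \ref{prof}, with
\[
\al=\frac{\gam-1}{2(\gam+1)}.
\]
With $\xi_t$ defined by (\ref{xiT}), the choice $x(t)=-\log(t^{1/2}\xi_t)$ gives $U=U_\al$, and the tail amplitude satisfies $A(t)\sim A_*\xi_t$.
\end{thm}
\begin{prf}
Suppose that (i) holds, noting that for $k=2$ the convexity of $n$ forces $\gam\ge1$. By Theorem \ref{sep}, Lemma \ref{conv} applies for every $K$. At $t=1$ it shows that $A^T(1)\to A_*$, and that the rescaled strings converge to $\bar\cN$ locally uniformly on $[0,A_*)$. Lemma \ref{transfer}(a) then gives (ii), with the stated $x(t)$ and $U=U_\al$.

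Conversely, suppose that (ii) holds, and apply (\ref{scale}) with $\ep=\ep_T=T^{-1/2}e^{-x(T)}$. By Lemma \ref{transfer}(b), $A(T)/\ep_T$ has a finite positive limit, and the rescaled strings at time $1$ converge. So we may rescale with $\ep=A(T)$ instead. Then $A^T(t)=A(Tt)/A(T)$, and the strings at time $1$ converge to a string $\cN_\infty$ on $[0,1)$. We proceed in three steps.

First we show that $A$ is regularly varying. By Lemma \ref{cont}(a) and (\ref{LT}), the Laplace transforms of the functions $s\mapsto A^T(1+s)$ converge. These functions are nonincreasing and bounded by $1$. So by Helly's theorem and uniqueness of the Laplace transform, they converge for all but countably many $s>0$. Applying (\ref{low}) from time $1$ with $\xi=\frac12$ shows that the limit is at least $\frac12e^{-4}$ for small $s$. The characterization theorem now gives $A^T(t)\to t^{-\be}$ for all $t>0$, with some $\be\ge0$.

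Next we show that $\be<1$. We have $n(\xi)=O(\xi^{1/2})$ as $\xi\to0$. For $k=2$ this follows from convexity, and for $k=3$ from the identity $\rd(N^2)/\rd\ell=2e^{3x}m_0$ at $t=0$. Writing $B(T)=\int_0^TA$, the inequality (\ref{low}) therefore gives $B'\ge c_1\min(1,B^{-2})$ for some $c_1>0$. Hence $B(T)\ge c_2T^{1/3}$ for large $T$, with $c_2>0$, and so $\be\le\frac23$. By Karamata's theorem and Scheff\'e's lemma, $A^T\to t^{-\be}$ in $L^1(0,1)$.

Finally we solve backwards in time. Relabel the rescaled solutions at $t_0=1$. By Lemma \ref{stab}, for some $K>0$ they converge uniformly on $[0,K]\times[0,1]$ to a solution of (\ref{lag}) with data $(\cN_\infty,t^{-\be})$. At $t=0$ this solution defines a string $n_*$, so for some $\delta>0$ we have
\[
TA(T)\,n\big(A(T)\xi\big)\to n_*(\xi),\qquad 0\le\xi\le\delta.
\]
In particular $A(T)\to0$, as otherwise the left-hand side would be unbounded. Since $A$ is continuous, it follows that $n(\ep\xi)/n(\ep)\to n_*(\delta\xi)/n_*(\delta)$ as $\ep\to0$, for $0<\xi\le1$. By the characterization theorem, applied to $T\mapsto n(1/T)$, this limit is a power $\xi^\gam$, and $\gam>0$ because $n_*(0+)=0$. Thus (i) holds.

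It remains to identify $U$. Both $A(T)/\ep_T$ and $A(T)/\xi_T$ have finite positive limits, so $x(T)+\log(T^{1/2}\xi_T)$ converges. Hence $U$ is a translate of $U_\al$.
\end{prf}

\begin{remark}\label{fold}
For the mCH equation, under condition (i), there are eventually no folds in the trailing part of the string. Indeed, from (\ref{lag}), for almost every $\xi$ we have
\[
\frac{\partial_\xi\ph^T(\xi,1)}{(n^T)'(\xi)}=\int_0^1\left(w^Te^{\ph^T}-\frac{N^Te^{-\ph^T}}{(n^T)'}\right)\rd t.
\]
By convexity, $n^T/(n^T)'\le\xi$, and $(n^T)'\to\gam\xi^{\gam-1}$ locally uniformly for $\xi>0$. So the integral converges uniformly on $(0,K]$ to $\bar w(\xi)\bar N(\xi)/(\be\gam\xi^\gam)$, which has a positive lower bound. Thus for large $T$ the slope $e^{2\ph^T}(n^T)'$ is increasing on $(0,K]$. It follows that on any half-line $z\le z_1$ the rescaled solution eventually comes from a single unfolded branch.
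\end{remark}

\subsection{Some classes of initial data}

Condition (i) depends only on the left tail of $m_0$, and it is checked by integrating (\ref{dl}). A sufficient condition is that $\xi n'(\xi)/n(\xi)\to\gam$.

\begin{exa}
Suppose that $m_0\sim\mu e^{\kappa x}$ as $x\to-\infty$, with $\kappa>1$. Then
\[
N\sim\frac{\mu e^{(\kappa+1)x}}{\kappa+1},\qquad \ell\sim\frac{\mu e^{(\kappa-1)x}}{(\kappa-1)(\kappa+1)^{k-2}},
\]
so $\gam=(\kappa+1)/(\kappa-1)$. For both equations the limit is $U_\al$ with $\al=1/(2\kappa)$, and $x(t)=-\al\log t+\mathrm{const}+o(1)$.

On the other hand, suppose that $m_0=e^{\kappa x}(2+\sin x)$ for large negative $x$. Then $\xi^{-\gam}n(\xi)$ is periodic in $\log\xi$ for small $\xi$. It is not constant, since by (\ref{dl}) that would make $m_0$ a pure exponential. So in this case no choice of $x(t)$ produces a nonzero $C^1$ limit.
\end{exa}

\begin{exa}
For a Gaussian tail $m_0\sim\mu e^{-x^2}$, we find $N\sim e^xm_0/(2|x|)$ and $\ell\sim e^{-x}m_0/(2|x|)^{k-1}$, which gives $\xi n'/n\to1$. For both equations the limit is therefore the separable solution, with $\al=0$. For Novikov's equation it is the Bessel profile (\ref{U0}).
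\end{exa}

\begin{exa}
Suppose that the support of $m_0$ has a finite left endpoint $x_0$. For Novikov's equation, if $m_0\sim\mu(x-x_0)^\nu$ with $\nu>\frac12$, then $\gam=(\nu+1)/(\nu+2)$. The limit has
\[
\al=-\frac1{4\nu+6},
\]
so the trailing edge advances logarithmically, at a rate set by the order of vanishing of the data.

The mCH equation behaves quite differently. Here $n\sim e^{2x_0}\xi$, whatever the shape of $m_0$ near $x_0$, so $\gam=1$ and $x(t)\to x_0$. Thus all such data are attracted to the same separable solution. Since $A_*=\sqrt{2/\pi}$, in particular we obtain
\[
u(x,t)\sim\frac{e^{x-x_0}}{\sqrt{2\pi t}}\qquad\text{as }t\to\infty,\quad\text{for }x\le x_0,
\]
independently of the size of the data.
\end{exa}

\section{Conclusions}

Among the local solutions of (\ref{red}) found in \cite{bhss}, we have identified those that arise as limits at the trailing edge for data satisfying (\ref{H}), and have determined the exact domain of attraction of each. For Novikov's equation the three cases $\al>0$, $\al=0$ and $\al<0$ are represented by exponential tails, Gaussian tails and power-law edges, in a way that is reminiscent of the three types of limit law for extreme values. No inverse spectral problem had to be solved, because the Weyl function fixes the boundary value $A(t)$ and the Goursat problem then determines the solution.

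Some questions are left open. Tails $m_0\sim e^{\kappa x}$ with $0<\kappa\le1$ should correspond to $\al\ge\frac12$, but then $A$ is infinite and our argument does not apply. We have not obtained rates of convergence, nor described the transition from the ramp to the waves ahead of it. For the mCH equation, it remains to be seen whether weak solutions constructed after blow-up have the same trailing edge as the parametric continuation used here.

\end{document}
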